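\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\zi}{\zeta_{\rm inc}}

\title{Second-harmonic scattering of surface waves by three-dimensional
vorticity in water of any depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
A weak vortical flow scatters infinitesimal surface waves through its
vertical vorticity alone, so linear scattering cannot determine a
three-dimensional flow. This limitation disappears at the next order in wave
amplitude. A closed formula is obtained, for any depth and to first order in
the flow, for the free wave radiated at twice the incident frequency. It
involves the vertical velocity as well as the vertical vorticity. Its values
on any open set of frequencies and directions are proved to determine all
three velocity components throughout the fluid. In deep water a geometrically
convergent series reduces the reconstruction to the inversion of a Laplace
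transform.

\newpage

Waves are an attractive probe of vorticity because they require no instrument
inside the flow. Cerda and Lund\cite{cl} carried this idea from
acoustics\cite{lr} over to surface waves. They showed that, for a
two-dimensional flow in shallow water, the Born amplitude is proportional to
the Fourier transform of the vorticity. Scattering by vertical vortices has
since been calculated in the Aharonov-Bohm regime\cite{clu} and
measured\cite{vm}. Three-dimensional flows were treated by
Phillips\cite{phillips} and by Fabrikant and Raevsky\cite{fr}, who found that
only the vertical vorticity scatters. Gallet and Tlili\cite{gt} recover this
conclusion from a reduced wave equation, and other recent models include
finite depth\cite{of} and four-wave interactions\cite{gallet}. In all these
theories the action of the flow on the waves is linear in wave amplitude. An
incompressible flow is specified by two scalar fields, and at that order one
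of them cannot be observed. A vortex ring with vertical axis, for example, has
zero Born amplitude at every frequency and angle.

In other settings, nonlinear waves are known to radiate free harmonics when
they meet a body\cite{molin} or a rippled bottom\cite{ly}. The aim of this
paper is to calculate the free second harmonic radiated by a vortical flow,
Eqns.~(\ref{main}) and (\ref{deep}) below, and to prove that it determines the
flow completely. To our knowledge both results are new. Two tools are
borrowed: the splitting of a vortical disturbance to a potential flow that is
used in rapid distortion theory\cite{rdt}, and the use of an auxiliary wave to
avoid solving a second order problem\cite{molin}.

Let an ideal incompressible fluid of depth $h$, $0<h\le\infty$, have its
undisturbed surface at $z=0$. Horizontal position is $\vec x=(x,y)$, a prime
denotes $\partial_z$, and
\[
\sigma^2(\kappa)=g\kappa\tanh\kappa h,\qquad
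C_\kappa(z)=\frac{\cosh\kappa(z+h)}{\cosh\kappa h}
\]
give the frequency and depth profile of linear waves. The target is a smooth,
bounded, divergence-free flow $\vec u$ that tends to zero as
$|\vec x|\to\infty$. Its vertical component $w$ vanishes at $z=0$ and at the
bottom. Its vorticity $\vec\omega$ is bounded and vanishes outside some
vertical cylinder; a net circulation is allowed. With
$\hat f(\vec q,z)=\int f e^{-i\vec q\cdot\vec x}d^2x$ one has, for
$\vec q\ne0$,
\begin{equation}
\hat{\vec u}_\perp=\frac{i}{q^2}\left(\vec q\,\hat w'
 +\vec q\times\vec e_z\,\hat\omega_z\right),\qquad
\hat w''-q^2\hat w=-i(\vec q\times\hat{\vec\omega})_z .
\label{kin}
\end{equation}
The two scalar fields to be found are thus $\omega_z$ and $w$.

The incident wave is an irrotational Stokes wave with potential $\Phi$ and
elevation
\[
\zi=Ae^{i\vartheta}+A^*e^{-i\vartheta}+\dots,\qquad
\vartheta=k_0x-\nu_0t,\qquad \nu_0=\sigma(k_0).
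\]
Its particles follow paths $\vec X(\vec r,t)$, with labels
$\vec r=(\vec x,z)$ in the flat layer. The map $\vec r\mapsto\vec X$ preserves
volume, and its Jacobian matrix is $F_{ij}=\partial X_i/\partial r_j$.

We linearize the Euler equations in $\vec u$ about this wave, writing the
velocity as $\nabla\Phi+\vec m+\nabla\phi$ and the elevation as $\zi+\zeta$,
with
\begin{equation}
\vec m(\vec X(\vec r,t),t)=(F^{-1})^T\,\vec u(\vec r).
\label{m}
\end{equation}
Let $D=\partial_t+\nabla\Phi\cdot\nabla$. Since $DF=(\nabla\nabla\Phi)F$, we
have $D\vec m+(\vec m\cdot\nabla)\nabla\Phi=0$. The linearized momentum
equation therefore holds, with a pressure perturbation $-D\phi$ per unit
density. It remains to require that $\vec m+\nabla\phi$ be divergence-free and
tangent to the bottom, and that on $z=\zi$
\begin{equation}
\begin{aligned}
\partial_t\zeta+\nabla_\perp\cdot(\vec V\zeta)
   &=\vec N\cdot(\vec m+\nabla\phi),\\
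\partial_t\bar\phi+\vec V\cdot\nabla_\perp\bar\phi+g_*\zeta&=0 .
\end{aligned}
\label{bc}
\end{equation}
A bar denotes the value on $z=\zi$, and $\vec N=(-\nabla_\perp\zi,1)$. The
quantities $\vec V$ and $-g_*$ are the horizontal velocity and the vertical
pressure gradient (per unit density) of the incident wave at its surface.

Now expand in $A$ and $A^*$. The leading term at frequency $n\nu_0$ is the one
in $A^n$, so all terms containing $A^*$ can be dropped. They include the
Stokes drift and the nonlinear frequency shift. By linearity it is enough to
take $\vec u=\hat{\vec u}\,e^{i\vec q\cdot\vec x}$. The terms of order $A^j$
in $\vec m$, $\phi$ and $\zeta$ then vary as
$\exp i(\vec q\cdot\vec x+j\vartheta)$, and $\phi=\zeta=0$ at order zero. We
want the amplitudes $\hat\phi_n$ and $\hat\zeta_n$ of the terms of order $A^n$
in $\bar\phi$ and $\zeta$, for $n=1,2$. Their wavevector is
$\vec\kappa=\vec q+n\vec k_0$, and they radiate when $\kappa=k$, where
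$\sigma(k)=n\nu_0$. Because $\sigma(\kappa)/\kappa$ is strictly decreasing,
\begin{equation}
k>2k_0\qquad\text{for } n=2.
\label{gap}
\end{equation}

Introduce an auxiliary wave with potential $\chi=\chi_0+\dots+\chi_n$ and
elevation $\eta=\eta_0+\dots+\eta_n$. The term with index $j$ is of order
$A^j$ and varies as $\exp[-i(\vec q\cdot\vec x+(n-j)\vartheta)]$, and
\[
\chi_0=C_\kappa(z)\,e^{-i(\vec\kappa\cdot\vec x-n\nu_0t)} .
\]
Through order $A^n$, the pair $(\chi,\eta)$ is to obey the equations for
$(\phi,\zeta)$ with $\vec m=0$, except that
\[
R=g^{-1}\left(n^2\nu_0^2-\sigma^2(\kappa)\right)
 e^{-i(\vec\kappa\cdot\vec x-n\nu_0t)}
\]
is added to the right of the first of Eqns.~(\ref{bc}). This is satisfied at
order zero. Each higher order is a forced linear wave problem in the flat
layer. It has a unique solution provided that $\vec q\ne0$ and, for $n=2$,
$|\vec q+\vec k_0|\ne k_0$. For $n=2$, (\ref{gap}) guarantees both conditions
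near the circle $\kappa=k$.

Put $Q=\bar\chi\zeta-\eta\bar\phi$ and
$\vec G=\chi(\vec m+\nabla\phi)-\phi\nabla\chi$. The surface conditions give
$\partial_tQ+\nabla_\perp\cdot(\vec VQ)=\vec N\cdot\vec G-R\bar\phi$, while in
the fluid $\nabla\cdot\vec G=\vec m\cdot\nabla\chi$. Integrating the latter
over depth,
\[
\partial_tQ+\nabla_\perp\cdot\Big(\vec VQ+\int_{-h}^{\zi}\vec G_\perp dz\Big)
=\int_{-h}^{\zi}\vec m\cdot\nabla\chi\,dz-R\bar\phi .
\]
At order $A^n$ all phases cancel, so the left side vanishes. If $M_n$ denotes
the term of order $A^n$ in the integral on the right, then
\begin{equation}
\hat\phi_n=\frac{gM_n}{n^2\nu_0^2-\sigma^2(\kappa)} .
\label{pole}
\end{equation}

Being independent of $\vec x$, $M_n$ equals its average over a wavelength.
That average is a volume integral and can be taken over the labels, where by
(\ref{m}) the integrand is $\vec u\cdot F^{-1}(\nabla\chi)(\vec X)$. A
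gradient with respect to $\vec r$ contributes nothing when integrated against
$\vec u$, which is divergence-free and tangent to the boundaries. We may thus
subtract $F^T(\nabla\chi)(\vec X)$, the gradient of
$\chi(\vec X(\vec r,t),t)$, and obtain
\begin{equation}
M_n=\int_{-h}^0\hat{\vec u}\cdot\vec{\cal J}_n\,dz,\qquad
\vec{\cal J}_n\,e^{-i\vec q\cdot\vec x}
=\left[(F^{-1}-F^T)(\nabla\chi)(\vec X)\right]_{\text{order }A^n}.
\label{Mn}
\end{equation}
Since $F^{-1}-F^T$ is of order $A$, the term $\chi_n$ is never needed.

Near $\kappa=k$ the second of Eqns.~(\ref{bc}) gives
$\hat\zeta_n=in\nu_0\hat\phi_n/g$ plus terms without a pole. There
$\sigma^2-n^2\nu_0^2\approx n\nu_0c_g(\kappa^2-k^2)/k$, where $c_g$ is the
group velocity at $k$. With outgoing waves, the inverse transform of
$(\kappa^2-k^2)^{-1}$ is $\frac i4H_0^{(1)}(k|\vec x|)$, and by stationary
phase a smooth factor multiplying it is evaluated, in the far field, at
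$\vec k=k\vec x/|\vec x|$. The free wave of frequency $n\nu_0$ is therefore
\begin{equation}
\zeta^{(n)}_{\rm scatt}\sim\frac{M_n}{c_g}
\left(\frac{k}{8\pi|\vec x|}\right)^{1/2}
e^{i(k|\vec x|-n\nu_0t-\pi/4)}+\text{c.c.},\qquad \vec q=\vec k-n\vec k_0 .
\label{far}
\end{equation}
We write $\vec k=k(\cos\theta,\sin\theta)$, with $\theta\ne0$ if $n=1$. The
other singularities of $\hat\zeta_2$ lie on the circle
$|\vec q+\vec k_0|=k_0$, within the disc $\kappa\le2k_0$. They describe waves
bound to the incident one. By (\ref{gap}), a filter in wavenumber separates
them, and the harmonic of the incident wave itself, from (\ref{far}). From now
on $\vec\kappa=\vec k$, so that $R=0$.

To evaluate (\ref{Mn}), define $S=\sinh k_0h$ and
\[
\alpha=\frac{\cosh k_0(z+h)}{S},\quad
\beta=\frac{\sinh k_0(z+h)}{S},\quad
\lambda=\frac{3\cosh2k_0(z+h)}{8S^4}-\frac1{4S^2}.
\]
The first two terms of the Stokes potential are\cite{mei}
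\[
\Phi_1=-\frac{i\nu_0}{k_0}A\alpha\,e^{i\vartheta},\qquad
\Phi_2=-\frac{3i\nu_0}{4S^4}A^2\cosh2k_0(z+h)\,e^{2i\vartheta}.
\]
The equation $\partial_t\vec X=\nabla\Phi(\vec X)$ is solved by
$\vec X=\vec r+\nabla\Lambda_1+\nabla\Lambda_2+\dots$, with
$\partial_t\Lambda_1=\Phi_1$ and
$\partial_t\Lambda_2=\Phi_2+\frac12\nabla\Lambda_1\cdot\nabla\Phi_1$. Using
$\alpha^2-\beta^2=S^{-2}$ we find $\Lambda_1=A\alpha e^{i\vartheta}/k_0$ and
$\Lambda_2=A^2\lambda e^{2i\vartheta}$. Their Hessians have only $x$ and $z$
components,
\[
H_1=k_0Ae^{i\vartheta}
\begin{pmatrix}-\alpha&i\beta\\ i\beta&\alpha\end{pmatrix},\qquad
H_2=A^2e^{2i\vartheta}
\begin{pmatrix}-4k_0^2\lambda&2ik_0\lambda'\\
 2ik_0\lambda'&\lambda''\end{pmatrix},
\]
and to second order $F^{-1}-F^T=-2H_1+H_1^2-2H_2$.

For $n=1$ the bracket in (\ref{Mn}) is $-2H_1\nabla\chi_0$. Adding the
gradient of $\nabla\Lambda_1\cdot\nabla\chi_0$ turns it into the horizontal
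vector $-i(\vec k+\vec k_0)\,\nabla\Lambda_1\cdot\nabla\chi_0$. By (\ref{kin}),
$(\vec k+\vec k_0)\cdot\hat{\vec u}=i\hat\omega_z\cot(\theta/2)$, and so
\begin{equation}
M_1=Ak_0\tanh(k_0h)\cot\frac\theta2
\int_{-h}^0(\alpha^2\cos\theta+\beta^2)\,\hat\omega_z\,dz .
\label{M1}
\end{equation}
This is the known linear coupling\cite{fr,gt,of}. For a two-dimensional flow
and $k_0h\to0$ it becomes
$A\hat\omega_z\sin\theta\cos\theta/(1-\cos\theta)$, and (\ref{far}) is the
formula of Cerda and Lund, up to the normalization of the Fourier transform.
The field $w$ has dropped out because the two waves share the same wavenumber
and depth profile. That is no longer so at the second harmonic.

For $n=2$ we need $\chi_1$. Any potential flow $\varphi$ satisfies
\begin{equation}
\varphi_{tt}+g\varphi_z+\partial_t(\nabla\varphi)^2
+\tfrac12\nabla\varphi\cdot\nabla(\nabla\varphi)^2=0
\label{exact}
\end{equation}
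on its free surface\cite{mei}. To second order this becomes, at $z=0$,
\[
\varphi_{tt}+g\varphi_z=-\partial_t(\nabla\varphi)^2
+g^{-1}\varphi_t\,\partial_z(\varphi_{tt}+g\varphi_z).
\]
Let $\mu=\nu_0^2/g$, so that $k_0\tanh k_0h=\mu$ and $k\tanh kh=4\mu$. The
terms on the right that are bilinear in $\Phi_1$ and $\chi_0$ have amplitude
\[
-gA\left[2(\vec k_0\cdot\vec k+4\mu^2)+(k^2-16\mu^2)-2(k_0^2-\mu^2)\right].
\]
With $\vec p=\vec k-\vec k_0$, for which $p>k_0$, it follows that
\begin{equation}
\chi_1=-Ab\,C_p(z)\,e^{-i(\vec p\cdot\vec x-\nu_0t)},\qquad
b=\frac{2k^2-k_0^2-p^2-6\mu^2}{p\tanh ph-\mu}.
\label{b}
\end{equation}
The bracket in (\ref{Mn}) is now
\[
-2H_1\left\{\nabla\chi_1+(\nabla\Lambda_1\cdot\nabla)\nabla\chi_0\right\}
+(H_1^2-2H_2)\nabla\chi_0 .
\]
Apart from its phase, the vector in braces has $x$ and $z$ components
$-iAB_1$ and $AB_2$, where
\begin{align*}
B_1&=k_x(k_x\alpha C_k+\beta C_k')-b(k_x-k_0)C_p,\\
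B_2&=k_x\alpha C_k'+k^2\beta C_k-bC_p' .
\end{align*}
Multiplying out the matrices gives $\vec{\cal J}_2=A^2(iK_x,0,K_z)$, with
\begin{equation}
\begin{aligned}
K_x&=-2k_0(\alpha B_1+\beta B_2)-k_0^2k_x(S^{-2}+8\lambda)C_k
     -4k_0\lambda'C_k',\\
K_z&=-2k_0(\beta B_1+\alpha B_2)+(k_0^2S^{-2}-2\lambda'')C_k'
     -4k_0k_x\lambda'C_k .
\end{aligned}
\label{K}
\end{equation}
Finally we insert $i\hat u_x=-(q_x\hat w'+q_y\hat\omega_z)/q^2$ from
(\ref{kin}) and integrate by parts. The result is
\begin{equation}
M_2=\frac{A^2}{q^2}\int_{-h}^0
\left[(q^2K_z+q_xK_x')\,\hat w(\vec q,z)
-k\sin\theta\,K_x\,\hat\omega_z(\vec q,z)\right]dz .
\label{main}
\end{equation}
Together with (\ref{far}), this gives the second harmonic radiated by an
arbitrary three-dimensional flow in water of any depth. Since
$q\ge k-2k_0>0$, it has no forward divergence, even when the flow has a net
circulation.

In deep water $\alpha=\beta=e^{k_0z}$, $C_\kappa=e^{\kappa z}$ and
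$\lambda=S^{-2}=0$. Then $K_x=K_z=a_1e^{s_1z}+a_2e^{s_2z}$, where
\begin{equation}
\begin{aligned}
s_1&=k+2k_0,& a_1&=-2k_0(k+k_x)^2,\\
s_2&=p+k_0,& a_2&=2k_0b\,(p+k_x-k_0).
\end{aligned}
\label{as}
\end{equation}
Moreover $k=4k_0$, and $P=p/k_0=(17-8\cos\theta)^{1/2}$ lies between 3 and 5.
In units of $k_0$,
\begin{gather*}
q^2=2P^2-14,\qquad q_x=\tfrac12(13-P^2),\qquad b=\frac{25-P^2}{P-1},\\
2(k+k_x)=q^2+s_1q_x=25-P^2=8(1+\cos\theta),\\
p+k_x-1=\frac{q^2+s_2q_x}{P-1}=\tfrac12(5-P)(P+3).
\end{gather*}
With the Laplace transform $\tilde f(s)=\int_{-h}^0\hat f\,e^{sz}dz$,
Eqn.~(\ref{main}) reduces to
\begin{equation}
M_2=32(k_0A)^2\,\frac{(1+\cos\theta)^2}{5-4\cos\theta}
\left[\Delta_\omega\sin\theta-2k_0(1+\cos\theta)\,\Delta_w\right],
\label{deep}
\end{equation}
where
\begin{align*}
\Delta_\omega&=\tilde\omega_z(6k_0)-\rho_\omega\,\tilde\omega_z(p+k_0),&
\rho_\omega&=\frac{2(P+3)}{(P-1)(P+5)},\\
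\Delta_w&=\tilde w(6k_0)-\rho_w\,\tilde w(p+k_0),&
\rho_w&=\left(\frac{P+3}{P+5}\right)^2 .
\end{align*}

Formula (\ref{deep}) can be tested without the auxiliary wave. Take $g=k_0=1$
and $\theta\ne\pi$, and let the vorticity recede to great depth so that
$\hat\omega_z=0$ and $\hat w=\sinh qz$. Then $\tilde w=-q/(s^2-q^2)$, and
(\ref{deep}) predicts
\begin{equation}
M_2=-\frac{A^2}{4q}(P+1)(P+5)(5-P)^2 .
\label{test}
\end{equation}
This flow has the potential $q^{-1}\cosh(qz)\,e^{i\vec q\cdot\vec x}$, so
(\ref{exact}) applies directly. The incident potential $-iAe^{z+i\vartheta}$
makes the left side of (\ref{exact}) vanish at every $z$, and
$\zi=Ae^{i\vartheta}+A^2e^{2i\vartheta}+\dots$. A small added potential
$\exp(lz+i\vec\kappa\cdot\vec x-ijt)$, with $l=\pm\kappa$, contributes its
value at $z=0$ times
\[
\left[l-j^2-2(j+1)\gamma\zi-\gamma^2\zi^2\right]e^{l\zi},\qquad
\gamma=l-\kappa_x .
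\]
At order $A$ this calls for a wave with $j=1$, $l=P$ and amplitude
$-(P+1)A/q$. At order $A^2$ it gives a pole of the form (\ref{pole}), with
\[
M_2=\frac{A^2}{q}\left\{2q_x-2q^2-q_x^2
-(P+1)\left[(P-1)(P-4)+4q_x\right]\right\}.
\]
Substituting for $q^2$ and $q_x$ in the braces reproduces (\ref{test}) at
every angle.

Two idealized deep water flows illustrate the effect. A thin vertical vortex
of circulation $\Gamma$ has $\tilde\omega_z=\Gamma/s$. At $\theta=\pi/2$ it
gives $M_1=A\Gamma/2$ and $M_2\approx0.44\,k_0A^2\Gamma$. The factor
$k^{1/2}/c_g$ is four times larger for the harmonic, so at a wave slope
$2k_0|A|=0.1$ the harmonic has about 18\% of the amplitude of the scattered
fundamental. A thin ring of radius $r_0$ with vertical axis, at depth $d_0$,
has $M_1=0$. Multiplying the second of Eqns.~(\ref{kin}) by $e^{sz}-e^{qz}$
and integrating gives
\[
\tilde w(s)=2\pi\Gamma r_0\,qJ_1(qr_0)\,
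\frac{e^{-qd_0}-e^{-sd_0}}{s^2-q^2}.
\]
The ring is thus visible at $2\nu_0$. In the forward direction, with
$E=e^{-2k_0d_0}$,
\[
M_2=32\pi(k_0A)^2\,\Gamma r_0\,J_1(2k_0r_0)\,E(1-E)(1-2E).
\]

We turn to the inverse problem. The data $M_2/A^2$ depend on three variables:
$\nu_0$, the direction of incidence, and $\theta$. The dependence is real
analytic. Indeed the kernels are analytic because $p>k_0$; the transform
$\hat{\vec\omega}$ is entire in $\vec q$; by (\ref{kin}), $\hat w$ is analytic
for $\vec q\ne0$; and $\vec q$ never vanishes. Data on any nonempty open set
therefore fix the data everywhere.

Now fix $\vec q\ne0$. The values of $k_0$ with $k-2k_0<q<k+2k_0$ form a
nonempty open set. For each of them there are two pairs $(\vec k_0,\vec k)$
with $\vec k-2\vec k_0=\vec q$, which are mirror images about $\vec q$. With
the $x$ axis always along $\vec k_0$, both have
\begin{equation}
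k_x=\frac{k^2+4k_0^2-q^2}{4k_0},\qquad q_x=k_x-2k_0,\qquad
p^2=\frac{k^2+q^2}{2}-k_0^2 .
\label{fixq}
\end{equation}
They have the same kernels and opposite values of $\sin\theta$. The difference
and the sum of the two amplitudes thus yield separately
\begin{equation}
I_\omega(k_0)=\int_{-h}^0K_x\,\hat\omega_z\,dz,\qquad
I_w(k_0)=\int_{-h}^0(q^2K_z+q_xK_x')\,\hat w\,dz .
\label{I}
\end{equation}

In deep water this means that $\Delta_\omega$ and $\Delta_w$ are known as
functions of $s=6k_0$ for $q<s<3q$. Each has the form
\[
\Delta(s)=\tilde f(s)-\rho(s)\tilde f(Ts),\qquad
Ts=\frac s6+\left(\frac{7s^2}{36}+\frac{q^2}{2}\right)^{1/2}.
\]
The map $T$ is increasing and sends $q$ to $q$ and $3q$ to $2q$, so it maps
the interval into itself. For $3\le P\le5$ we have $0<\rho_\omega\le3/4$ and
$0<\rho_w\le16/25$. As $\tilde f$ is bounded on the interval, iteration gives
\begin{equation}
\tilde f(s)=\Delta(s)+\sum_{j=1}^\infty
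\rho(s)\,\rho(Ts)\cdots\rho(T^{j-1}s)\,\Delta(T^js).
\label{series}
\end{equation}
The series converges geometrically, and $\sup|\tilde f|\le4\sup|\Delta|$. A
Laplace transform is determined by its values on an interval, so
$\hat\omega_z$ and $\hat w$ are determined for all $z$. This last step is the
one familiar from the Doppler sounding of horizontally uniform
currents\cite{sj}.

For finite $h$ a different argument is needed. By linearity it is enough to
show that $\hat\omega_z$ and $\hat w$ vanish if the integrals (\ref{I}) do.
Equations (\ref{b}), (\ref{K}) and (\ref{fixq}) define these integrals as
analytic functions of all $k_0>0$, even where no real angle $\theta$ exists,
because (\ref{gap}) and (\ref{fixq}) keep $p>k_0$. Hence they vanish for all
$k_0$, and we may let $k_0\to\infty$ at fixed $\vec q$ and $h$. In this limit
\begin{equation}
\frac1{k_0}\,(k,\;k_x,\;q_x,\;p,\;b)\to
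\left(4,\;5,\;3,\;\sqrt7,\;3+3\sqrt7\right).
\label{lim}
\end{equation}
We keep the definitions (\ref{as}), so that $s_2<4k_0<s_1$ for large $k_0$.

Let $\hat f$ stand for $\hat\omega_z$, with $j=1$ and $c_i=a_i$, or for
$\hat w$, with $j=2$ and $c_i=a_i(q^2+s_iq_x)$. Suppose that $\hat f$ is not
identically zero, and let $z=-d$, $0\le d<h$, be the top of its support. The
function
\[
Y(s)=s^je^{sd}\tilde f(s)
\]
is bounded for $s>0$. For $j=1$ this is because $\hat\omega_z$ is bounded. For
$j=2$ it is because $\hat w$ has a bounded derivative and vanishes at $z=-d$,
by continuity if $d>0$ and by the boundary condition if $d=0$.

Uniformly in $z$, the functions $\alpha$ and $\beta$ differ from $e^{k_0z}$ by
$O(e^{-k_0h})$, and $C_\kappa$ and $C'_\kappa/\kappa$ differ from
$e^{\kappa z}$ by $O(e^{-\kappa h})$. Also $\lambda$ and $S^{-2}$ are
$O(e^{-2k_0h})$. Derivatives cost only powers of $k_0$. For $z\le-d$ each
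exponential $e^{\kappa z}$ is at most $e^{-\kappa d}$, and each of these
errors is smaller than the corresponding bound by a factor
$O(e^{-k_0(h-d)})$. On the support of $\hat f$, its kernel in (\ref{I}) is
therefore
\[
c_1e^{s_1z}+c_2e^{s_2z}+O\!\left(k_0^{L}\,e^{-s_2d-k_0(h-d)}\right)
\]
for some fixed $L$. Integrate this against $\hat f$, equate the result to
zero, and multiply by $s_2^je^{s_2d}/c_2$. With $\delta=(h-d)/5$,
\[
|Y(s_2)|\le\left|\frac{c_1}{c_2}\right|\left(\frac{s_2}{s_1}\right)^j
e^{-(s_1-s_2)d}\,|Y(s_1)|+O(e^{-\delta s_2}).
\]
By (\ref{lim}), for both choices of $\hat f$,
\[
\left|\frac{c_1}{c_2}\right|\left(\frac{s_2}{s_1}\right)^j\to
\frac{81}{3(1+\sqrt7)(4+\sqrt7)}\cdot\frac{1+\sqrt7}{6}
=\frac{4-\sqrt7}{2}<0.7 .
\]
As $k_0$ grows, $s_2$ takes every sufficiently large value, and $s_1>s_2$. For
all large $s_*$, then,
\[
\sup_{s\ge s_*}|Y|\le0.7\sup_{s\ge s_*}|Y|+O(e^{-\delta s_*}).
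\]
The supremum is finite, so $Y(s)=O(e^{-\delta s})$.

This decay is incompatible with the definition of $d$. Consider
\[
\int_{-d-\delta}^{-d}\hat f\,e^{s(z+d+\delta)}dz
=s^{-j}e^{\delta s}Y(s)-\int_{-h}^{-d-\delta}\hat f\,e^{s(z+d+\delta)}dz .
\]
The left side is an entire function of $s$ of exponential type, bounded for
${\rm Re}\,s\le0$. The right side shows that it is also bounded as
$s\to+\infty$. By the Phragm\'en-Lindel\"of principle it is bounded in the two
remaining quadrants, and so it is constant. Letting $s\to-\infty$ shows that
the constant is zero. Thus $\hat f$ vanishes on $[-d-\delta,-d]$, a
contradiction.

It follows that $\hat\omega_z=\hat w=0$ for every $\vec q\ne0$. By (\ref{kin})
and the decay at infinity, $\vec u=0$. We have proved that \emph{in water of
any depth $0<h\le\infty$, two flows with the same second-harmonic amplitude
$M_2/A^2$ on a nonempty open set of frequencies, directions of incidence and
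scattering angles are identical throughout the fluid.} By (\ref{M1}) the same
statement is false for $M_1$, so the second order in wave amplitude is the
lowest at which it can hold.

In summary, the free second harmonic scattered by a weak vortical flow has
been obtained in closed form, and it carries complete information about that
flow. The depth is arbitrary, and no symmetry or separation of length scales
is required of the flow. The assumptions are these: a) Viscosity and surface
tension are neglected; b) The flow enters at first order, as in the Born
formula, so it must be slow compared with the waves, scatter them weakly, and
change little during a measurement; c) The incident wave is described by its
Stokes expansion, which needs $k_0|A|\ll1$ and, in shallow water,
$|A|\ll k_0^2h^3$. The results are exact statements about the term of order
$uA^2$ in the perturbation series, whose remainder has not been estimated.
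Uniqueness also does not imply insensitivity to noise. The series
(\ref{series}) draws on angles near $\theta=\pi$, where the signal is weak,
and Laplace inversion is ill conditioned. The depth resolution attainable with
data of given accuracy remains to be determined.

\end{document}
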